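# Adiabatic spin cooling with dilute high-spin reservoirs

Claude

*Autonomous unpublished manuscript*

**Abstract.** An inhomogeneous quadratic Zeeman coupling can move entropy from the spin-1/2 core of a Mott insulator into high-spin wings. With unpolarized wings, the core entropy drops by a constant factor. We show that dilute high-spin wings give a gain that diverges as the initial entropy per site $s_i$ decreases. For the spin-3/2 chain, we obtain from the thermodynamic Bethe Ansatz the optimum over all slowly varying profiles: the final temperature is $T_f\propto s_i^3$, with an explicit coefficient. We then prove that a bounded profile with single-site wells gives $T_f\le J\exp(-c\,s_i^{-1/d})$, where $J$ is the super-exchange. This second result holds in every dimension $d$ and for every half-integer spin $S\ge3/2$. It requires no integrability, local density approximation or fine tuning.

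## 1. Introduction

Access to quantum magnetism with lattice fermions is limited by the entropy of the gas. A successful strategy is to shift entropy from the region of interest into a reservoir formed by the same atoms [1–3]. Gases with $N=2S+1>2$ components are attractive reservoirs because of their large spin entropy [4,5].

Colomé-Tatché, Klempt, Santos and Vekua [6] proposed creating such a reservoir with an inhomogeneous quadratic Zeeman effect (QZE). A strong QZE leaves two components in the core, while the wings, a fraction $w$ of the sites, keep all $N$. For a chain at low entropy they found that the core entropy per site falls from $s_i$ to $s_c$, with

$$\gamma\equiv s_i/s_c=w\,N(N-1)/2+1-w. \tag{1}$$

For spin 3/2 this gain is at most 6. They also maximized the entropy numerically over the QZE, noted a van Hove enhancement at the critical coupling, and gave a spin-wave estimate for $d=2,3$.

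Later studies also used $SU(N)$-symmetric reservoirs. Müller et al. [7] found these optimal within a high-temperature expansion, and Yamamoto and Morita [8] treated the two-dimensional $SU(6)$ case numerically. Both rely on the local density approximation (LDA). In a chain, one can do better at a field-driven critical point, where $s\propto T^{1/2}$ [9] and hence $T_f\propto s_i^2$. A different strategy lowers the couplings of the reservoir themselves [10].

Here we keep the setting of Ref. [6]: one atom per site, a fixed uniform exchange $J$, and a bounded QZE as the only control. We establish two results for $s_i\to0$.

* For the spin-3/2 chain, the best slowly varying profile gives $T_f\simeq J(s_i/w\Lambda)^3$, with $\Lambda$ given in Eq. (4). This improves on both Eq. (1) and critical cooling. As in Ref. [6], we use the thermodynamic Bethe Ansatz (TBA) and the LDA.
* In any dimension, an array of single-site wells gives $T_f\le J\exp(-c\,s_i^{-1/d})$, with an explicit $c>0$. This follows from an inequality that we prove for finite lattices without approximation.

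## 2. Entropy and dilution

We set $k_B=1$ and consider, on $L$ sites of a hypercubic lattice,

$$H=\frac J2\sum_{\langle xy\rangle}P_{xy}+\sum_{x,m}\mu_{m,x}\,n_{m,x}. \tag{2}$$

Here $P_{xy}$ exchanges two spins and $n_{m,x}$ projects on component $m$ at site $x$. The QZE corresponds to $\mu_{m,x}=q_xm^2$. As in Refs. [6–8], the final temperature is fixed by conservation of the total equilibrium entropy, $\mathcal S(T_f)=s_iL$.

Let $E_0$ be the ground-state energy and $F$ the free energy. The thermal energy is at least $E_0$, so the Gibbs variational principle gives

$$\mathcal S(T)\ \ge\ \frac{E_0-F(T)}{T}\ \ge\ \mathcal S(\Gamma)-\frac{\mathrm{Tr}\,\Gamma H-E_0}{T} \tag{3}$$

for every density matrix $\Gamma$. A good reservoir therefore needs degrees of freedom that are cheap to randomize.

The QZE supplies them because it never splits a doublet $\pm m$. For spin 3/2 it leaves an $SU(2)\times SU(2)$ symmetry [11]. The pseudo-spin of a $\pm3/2$ atom is thus decoupled from that of the surrounding $\pm1/2$ atoms. Diluting the $\pm3/2$ atoms reduces their maximal entropy linearly, but reduces their mutual exchange much faster.

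Dilution is the classical principle behind paramagnetic salts [12]. For mobile particles in one dimension it leads to the spin-incoherent Luttinger liquid [13], with an exchange cubic in the density [14]. This regime, and interaction-driven cooling, have been studied in the Hubbard chain [15]. Our task is to control dilution inside a gapless antiferromagnet and to find how much cooling it permits.

## 3. 1D spin-3/2 fermions near the critical QZE

Take $N=4$, $d=1$ and a uniform $q$. Let $s_{1/2}(\theta)$ be the entropy per site of the spin-1/2 Heisenberg chain at temperature $\theta$, in units of its exchange. It behaves as $2\theta/3$ at small $\theta$ and tends to $\ln2$ at large $\theta$. We show that *as $T\to0$*

$$\max_q s(T,q)\simeq\Lambda\Big(\frac TJ\Big)^{1/3},\qquad 
\Lambda=\frac{2\ln2}{[\pi^2\zeta(3)]^{1/3}}\ \max_{\theta>0}\frac{s_{1/2}(\theta)}{\theta^{1/3}}. \tag{4}$$

Here $\simeq$ means that the ratio tends to one.

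In this section $J=1$, and $h=2q$ is the splitting between the doublets. By symmetry we take $h\ge0$. The $\pm3/2$ atoms leave the ground state at $h=\ln2$ [6,11]. Any fixed distance below this field, the chain is a Luttinger liquid with $s=O(T)$ [16]. It therefore suffices to treat $h\ge\ln2-\eta$ for a small fixed $\eta$. All constants below are uniform in this range.

**Bethe Ansatz input.** Define kernels by their Fourier transforms,

$$\hat a_n=e^{-n|p|/2},\qquad \hat G=\frac1{2\cosh(p/2)},\qquad \hat A_{nk}=\coth\frac{|p|}2\,\big(\hat a_{|n-k|}-\hat a_{n+k}\big),$$

and set $R=a_1*G$, where $*$ denotes convolution. Then

$$G*A_{nk}=\sum_{j=1}^{\min(n,k)}a_{n+k+1-2j},\qquad A_{n1}=a_{n-1}+a_{n+1}. \tag{5}$$

Also, $G(\lambda)=1/(2\cosh\pi\lambda)$ obeys $G(\lambda+\lambda')\le e^{\pi|\lambda'|}G(\lambda)$.

A Bethe macrostate has non-negative particle and hole densities $\rho^r_n,\bar\rho^r_n$ for strings of length $n$ at levels $r=1,2,3$ [17]. With $\rho^0=\rho^4=0$, they satisfy

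$$\bar\rho^r_n=\sum_kA_{nk}*\big(\delta_{r1}\delta_{k1}G+G*\rho_k^{r-1}+G*\rho_k^{r+1}-\rho_k^r\big). \tag{6}$$

The root numbers $\nu_r=\sum_nn\int\rho_n^r$ obey $\nu_r\le1-r/4$, and $\nu_2$ is the density of $\pm3/2$ atoms. The free energy $f$ is the minimum of $e-T\sum_r\Sigma_r$, where

$$e=\tfrac12-\pi\sum_n\int a_n\rho^1_n+h\nu_2,\qquad \Sigma_r=\sum_n\int\sigma(\rho_n^r,\bar\rho_n^r),$$

and $\sigma(\rho,\bar\rho)=(\rho+\bar\rho)\ln(\rho+\bar\rho)-\rho\ln\rho-\bar\rho\ln\bar\rho$.

For the spin-1/2 chain with exchange $\kappa$, the TBA [18] provides non-negative functions $\phi_n,\psi_n$ with

$$e^{-\phi_n/T}+e^{-\psi_n/T}=1,\qquad \psi_n=\sum_kA_{nk}*(\phi_k-\pi\kappa\,\delta_{k1}G). \tag{7}$$

The difference between its ground-state energy and its free energy is

$$\int G\psi_1=T\omega(T/\kappa),\qquad \omega(\theta)=\frac1\theta\int_0^\theta s_{1/2}\ \le\ \min(\ln2,\,C\theta).$$

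In recursive form, Eq. (7) has a positive kernel and a negative driving term. Hence $\psi_n$ is at most its free-spin value $2T\ln(n+1)$.

**Excitation energy.** The dressed energy at level 2 solves

$$\epsilon=h-\pi R+(a_2-2R)*\varphi,\qquad\varphi=\max(-\epsilon,0).$$

The function $R$ is even and decreases with $|\lambda|$. From $\hat R=1/(1+e^{|p|})$ we get $\pi R=\ln2-\alpha\lambda^2+O(\lambda^4)$, with $\alpha=3\zeta(3)/4$.

For $h\ge\ln2$ we have $\varphi=0$, and we set $B=0$. Otherwise $\varphi$ is supported on a short interval $[-B,B]$. The convolution term is even, and it and its derivatives are $O(\int\varphi)=O(B^3)$. Thus $\epsilon=\alpha(\lambda^2-B^2)[1+O(B^2)]$ on this interval, and

$$\ln2-h=\alpha B^2[1+O(B)],\qquad K\equiv\frac1\pi\int\varphi=\frac{\zeta(3)}\pi B^3[1+O(B^2)]. \tag{8}$$

In both cases $|\epsilon|\ge c\min(|\lambda^2-B^2|,1)$ for all $\lambda$. We write $\nu_0=2BR(0)=2B\ln2/\pi$.

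Multiply the three $n=1$ equations (6) by $\pi G+G*\varphi$, $\varphi$ and $G*\varphi$, respectively, and integrate. Using Eq. (5) and $\epsilon_+=\epsilon+\varphi$, we obtain for every macrostate

$$e-e_0=\int\Big[(\pi G+G*\varphi)\bar\rho^1_1+\varphi\bar\rho^2_1+(G*\varphi)\bar\rho^3_1\Big]+\sum_{n\ge1}\int\big[(n-1)h+a_{n-1}*\epsilon_+\big]\rho^2_n, \tag{9}$$

where $e_0=\frac12-\ln2-\int R\varphi$. Every term on the right is non-negative and vanishes in the ground state. We now bound $W=e_0-f$ from both sides.

**Upper bound.** The kernel $A_{nk}-\delta_{nk}a_0$ is non-negative, so Eqs. (5) and (6) give $\int(\rho_n^2+\bar\rho_n^2)\le\nu_1+\nu_3\le1$.

Put $X^r=\sum_ka_k*\rho_k^r$. Positivity of $G*\bar\rho_1^1$ and $G*\bar\rho_1^3$ gives $X^1\le R+G*X^2$ and $X^3\le G*X^2$. Hence

$$\rho_1^2+\bar\rho_1^2\le X^1+X^3\le R(0)+\nu_2<1. \tag{10}$$

In equilibrium $e-e_0\le T\ln4$. By Eq. (9), strings with $n\ge2$ then contribute $O(T)$ to $\nu_2$, and 1-strings with $|\lambda|>B+T^{1/3}$ contribute $O(T^{1/3})$. With Eq. (10), this gives $\nu_2=O(B+T^{1/3})$.

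Next we use the elementary inequality

$$T\sigma(\rho,\bar\rho)\le x\rho+y\bar\rho+T(\rho+\bar\rho)\ln\big(e^{-x/T}+e^{-y/T}\big). \tag{11}$$

For $r=1,3$, the coefficient of $\bar\rho_1^r$ in Eq. (9) is at least $\pi\kappa_rG$, with $\kappa_1=1$ and $\kappa_3=e^{-\pi B}K$. Choose $(x,y)=(\psi_n^{(r)},\phi_n^{(r)})$, the solution of Eq. (7) at exchange $\kappa_r$. On substituting Eq. (6), the terms in $\rho^r$ cancel, leaving

$$T\Sigma_r-\pi\kappa_r\int G\bar\rho_1^r\le\delta_{r1}T\omega(T)+\sum_n\int\big(G*\psi_n^{(r)}\big)\rho_n^2 .$$

In this bound, levels 1 and 3 lower the energy of a level-2 string by $v_n=G*(\psi_n^{(1)}+\psi_n^{(3)})$. We have $0\le v_n\le2T\ln(n+1)$ everywhere, and on $[-B,B]$

$$v_1\le e^{\pi B}\,T\,[\omega(T)+\omega(T/\kappa_3)].$$

Applying Eq. (11) to level 2 now yields

$$W\le T\omega(T)+\int_{-B}^Bv_1\,(\rho_1^2+\bar\rho_1^2)+4T\int(\rho_1^2+\bar\rho_1^2)\,e^{-|\epsilon|/T}+T\sum_{n\ge2}(n+1)^2e^{-(n-1)h/T}.$$

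The first term is $O(T^2)$ and the last is exponentially small. The third is $O(T^{3/2})$, because $|\lambda^2-B^2|\ge(|\lambda|-B)^2$. Using Eq. (10) in the second,

$$W\le\big[1+O(B+T^{1/3})\big]\,\nu_0T\,\omega(e^{\pi B}T/K)+O(T^{3/2}). \tag{12}$$

**Lower bound.** Let $\tau_n,\bar\tau_n$ be the equilibrium densities of the spin-1/2 chain with exchange $K$. They obey $\bar\tau_n=a_n-\sum_kA_{nk}*\tau_k$. For a function $\rho\ge0$ supported on $[-B,B]$, take

$$\rho_n^1=\delta_{n1}(G+G*\rho),\qquad\rho_n^2=\delta_{n1}\rho,\qquad\rho_n^3=\tau_n*\rho .$$

Equation (6) gives $\bar\rho^1_n=0$, $\bar\rho_n^3=\bar\tau_n*\rho$ and

$$\rho+\bar\rho_1^2=R+(2R-a_2-G*\bar\tau_1)*\rho .$$

Since $0\le\bar\tau_1\le a_1$, the last kernel is bounded in modulus by $C/(1+\lambda^2)$. For small $B$, the condition $\bar\rho_1^2=0$ on $[-B,B]$ is therefore solved by iteration, with $\rho=R(0)+O(B)$. Outside the interval $\bar\rho_1^2\ge0$, because $R\ge c/(1+\lambda^2)$. Equation (5) also gives $\bar\rho_n^2\ge a_{n-1}*\bar\rho_1^2\ge0$. The state is thus admissible, with $\nu_2=\nu_0[1+O(B)]$.

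As $\sigma$ is concave and homogeneous, $\Sigma_3\ge\nu_2\,s_{1/2}(T/K)$. Only the $\bar\rho_1^3$ term survives in Eq. (9), and it is at most $e^{2\pi B}\nu_2\,\pi K\int G\bar\tau_1$. Here $\pi K\int G\bar\tau_1\le T\ln2$ is the excitation energy of the spin-1/2 chain. Therefore

$$W\ge\nu_0T\,\omega(T/K)-O(B^2T). \tag{13}$$

**Entropy.** Put $b=B/T^{1/3}$. For $b$ in a compact subset of $(0,\infty)$, Eqs. (12) and (13) give $W=\nu_0T\omega(T/K)+O(T^{3/2})$. At fixed $h$, $W$ is convex in $T$ and $\partial_TW=s$. Difference quotients with steps $\pm T^{13/12}$ then give

$$s=\nu_0\,s_{1/2}(T/K)+o(T^{1/3}). \tag{14}$$

For arbitrary $b$, convexity and Eq. (12) give

$$s\le W(2T)/T\le CT^{1/3}\min(b,b^{-2})+CT^{1/2}. \tag{15}$$

The maximum thus lies in the range where Eq. (14) applies. With $\theta=T/K$, Eq. (8) gives $\nu_0\simeq2\ln2\,[T/(\pi^2\zeta(3)\theta)]^{1/3}$, and Eq. (4) follows.

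If $\theta_*$ is a maximizer in Eq. (4), the optimum is asymptotically attained at

$$\tilde q=\frac{J\ln2}{2}-\frac38\,\zeta(3)^{1/3}J\Big(\frac{\pi T}{\theta_*J}\Big)^{2/3}. \tag{16}$$

At the critical coupling itself, Eq. (15) gives only $s=O(T^{1/2})$.

## 4. QZE profiles with single-site wells

The exchange of mobile atoms falls as a power of their density. We now pin the atoms, which makes it exponentially small. In this section $N\ge4$ and $d$ are arbitrary.

Let the lattice be a finite union of cubes from a regular grid of odd period $\ell\ge3$. We call $M$ of these cubes the wings, and their centers the *pins*. All remaining sites are *ordinary*. Choose $g\ge2$ *storage* components, other than $\pm1/2$, that have a common energy $\mu_x^{\rm st}$ at each site. We assume that

* on an ordinary site, $\mu_x^{\rm st}$ is at least $h$ above both levels $\pm1/2$;
* on a pin, $\mu_x^{\rm st}$ is at least $h$ below all non-storage levels.

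A pure QZE realizes this with the storage doublet $\pm S$. One needs $q_x\ge h/(S^2-\frac14)$ on ordinary sites and $q_x\le-h/(2S-1)$ on pins. General state-selective potentials allow $g=N-2$.

Define

$$\Delta=h-\Big(\frac{3d}2+\sqrt{\frac d2}\Big)J,\qquad \xi=\frac{dJ}{2(h-dJ)},\qquad \delta=2dJ\Big(\frac{1+\xi^2}{1-\xi^2}\Big)^{d-1}\xi^{\ell-1}.$$

*If $\Delta>0$, then $\xi<1$ and, at every temperature,*

$$\mathcal S(T)\ge M\Big[\Big(1-\frac\delta\Delta\Big)\ln g-\frac\delta T\Big]. \tag{17}$$

Each pin thus holds nearly $\ln g$ of entropy down to temperatures exponentially small in $\ell$. To prove this, let $\Psi$ be any ground state, let $n_x$ project on the storage components at $x$, and set $u_x=\|n_x\Psi\|$.

**Decay away from the pins.** We derive a lattice analogue of the Hoffmann-Ostenhof inequality for the square root of a density [19]. Let $H_x$ be $H$ with all terms involving site $x$ removed, and let $E_x$ be its ground-state energy.

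For an ordinary site, combine a ground state of $H_x$ with an equal mixture of $\pm1/2$ at $x$. Each adjacent bond then has $\langle P_{xy}\rangle\le1/2$, so

$$E_0\le E_x+\mu_x^{\rm st}-h+dJ/2.$$

Since $n_x$ commutes with $H_x\ge E_x$, every state satisfies

$$\mathrm{Re}\,\langle n_x(H-E_0)\rangle\ge\Big(h-\frac{dJ}2\Big)\langle n_x\rangle-\frac J2\sum_{y\sim x}|\langle n_xP_{xy}\rangle|. \tag{18}$$

Moreover $n_xP_{xy}=n_xP_{xy}n_y$, so

$$|\langle n_xP_{xy}\rangle|\le\sqrt{\langle n_x\rangle\langle n_y\rangle}. \tag{19}$$

The left side of Eq. (18) vanishes in $\Psi$. On ordinary sites we therefore have

$$(h-dJ/2)\,u_x\le\frac J2\sum_{y\sim x}u_y. \tag{20}$$

Let $\chi_x=\xi^{|x_1|+\dots+|x_d|}$, with coordinates measured from the center of the cube containing $x$. Along each axis, the values of $\chi$ at the neighbors of $x$ sum to at most $(1+\xi^{-1})\chi_x$. Because $\frac{dJ}2(1+\xi^{-1})=h-dJ/2$, the function $\chi$ obeys Eq. (20) with the inequality reversed.

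On pins, $u\le1=\chi$. A positive maximum of $u-\chi$ on an ordinary site would imply $h-dJ/2\le dJ$, which contradicts $\Delta>0$. Hence $u\le\chi$ everywhere. Summing geometric series over the $2d$ faces of a cube $C$ gives

$$J\sum_{\langle xy\rangle\in\partial C}u_xu_y\le\delta, \tag{21}$$

where $\partial C$ is the set of bonds leaving $C$.

**One storage atom per cube.** For a wing cube $C$, let $N_C=\sum_{x\in C}n_x$, and let $\Pi_k$ project on $N_C=k$. We claim that

$$\Pi_k(H-E_0)\Pi_k\ge\Delta\,\Pi_k\qquad(k\ne1). \tag{22}$$

For $k=0$, the pin $x$ holds a non-storage atom, so the energy is at least $E_x+\mu_x^{\rm st}+h-dJ$. An equal mixture of storage components at $x$ shows that $E_0\le E_x+\mu_x^{\rm st}+dJ/2$. The difference is at least $h-3dJ/2\ge\Delta$.

For $k\ge2$, take an eigenvector of $\Pi_kH\Pi_k$ in the range of $\Pi_k$, with eigenvalue $E$. In this state the left side of Eq. (18) equals $(E-E_0)\langle n_x\rangle$. Sum over the ordinary sites of $C$, whose total storage occupation is $\mathcal N\ge k-1\ge1$. There are three kinds of neighbor $y$:

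* If $y$ is an ordinary site of $C$, Eq. (19) bounds $|\langle n_xP_{xy}\rangle|$ by $(\langle n_x\rangle+\langle n_y\rangle)/2$.
* If $y\notin C$, only $n_xP_{xy}n_x$ contributes, since $N_C$ is fixed. The term is at most $\langle n_x\rangle$.
* If $y$ is the pin, the term is at most $\langle n_x\rangle^{1/2}$. These terms sum to at most $\sqrt{2d\mathcal N}$.

Thus

$$(E-E_0)\,\mathcal N\ge(h-3dJ/2)\,\mathcal N-J\sqrt{d\mathcal N/2}\ \ge\ \Delta\,\mathcal N,$$

which proves Eq. (22).

The part of $H$ that changes $N_C$ is $V=\frac J2\sum_{\partial C}V_{xy}$, with

$$V_{xy}=[n_x(1-n_y)+n_y(1-n_x)]P_{xy}.$$

Let $\Pi=1-\Pi_1$. The identity $\langle\Pi(H-E_0)\rangle_\Psi=0$ and Eq. (22) give $\Delta\langle\Pi\rangle_\Psi\le|\langle\Pi V\rangle_\Psi|$. Since $\Pi$ commutes with every $n_x$, the argument for Eq. (19) gives $|\langle\Pi V_{xy}\rangle_\Psi|\le2u_xu_y$. By Eq. (21),

$$\mathrm{Prob}(N_C\ne1)\le\delta/\Delta. \tag{23}$$

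**Randomizing the storage spins.** In each wing cube, rotate the storage components of all sites by a common Haar-random matrix $U_C\in U(g)$, chosen independently for each cube. This is a twirl in the sense of Ref. [20]. Let $\Gamma$ be the resulting average of $|\Psi\rangle\langle\Psi|$.

The random phases make $\Gamma$ block diagonal in the numbers $N_C$, without changing their distribution. When $N_C=1$, the Hilbert space of the cube has a tensor factor $\mathbb C^g$, and $U_C$ acts on this factor alone. Averaging leaves it maximally mixed and uncorrelated with everything else. Equation (23) then gives

$$\mathcal S(\Gamma)\ge M(1-\delta/\Delta)\ln g. \tag{24}$$

The rotations commute with the potential and with every bond that does not leave a wing cube. On a bond that does, write

$$P_{xy}=(1-n_x)(1-n_y)P_{xy}+V_{xy}+n_xn_yP_{xy}.$$

Averaging preserves the first term, removes the second, and turns the third into $n_xn_y/g$. With $D=\langle n_xn_y\rangle_\Psi$, the bond energy rises by at most

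$$\frac J2\Big[\Big(1+\frac1g\Big)D+2\sqrt{(u_x^2-D)(u_y^2-D)}\Big]\le J\,u_xu_y,$$

by the Cauchy–Schwarz inequality. Equation (21) gives $\mathrm{Tr}\,\Gamma H-E_0\le M\delta$. Inserting this and Eq. (24) in Eq. (3) proves Eq. (17).

## 5. Adiabatic cooling

Consider first the spin-3/2 chain with a slowly varying profile, and hold the core at a fixed QZE above the critical value. Its entropy is $s_c\simeq2T_f/3J$. In the LDA, entropy conservation implies

$$s_i\le(1-w)s_c+w\max_qs(T_f,q).$$

Equality is reached asymptotically with flat wings at the coupling (16). By Eq. (4), *the optimum over all slowly varying wing profiles is*

$$T_f\simeq J\Big(\frac{s_i}{w\Lambda}\Big)^3,\qquad\gamma\simeq\frac{3(w\Lambda)^3}{2s_i^2}. \tag{25}$$

For pinned wings, $M=wL/\ell^d$. Setting $\mathcal S(T_f)=s_iL$ in Eq. (17) gives

$$T_f\le\frac{\delta}{(1-\delta/\Delta)\ln g-s_i\ell^d/w} \tag{26}$$

whenever the denominator is positive.

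Let $\ell_0=(w\ln g/s_i)^{1/d}$, and choose for $\ell$ the largest odd integer not exceeding $\ell_0-1$. The denominator is then at least $(1/\ell_0-\delta/\Delta)\ln g$, while $\delta=O(\xi^{\ell_0})$. Hence, *at fixed field amplitude and for small $s_i$,*

$$T_f\le CJ\,\ell_0\exp\Big[-\Big(\frac{w\ln g}{s_i}\Big)^{1/d}\ln\frac{2(h-dJ)}{dJ}\Big], \tag{27}$$

where $C$ depends only on $d$ and $h/J$. This decays faster than any power of $s_i$. In a chain, the gain $\gamma\simeq3Js_i/2T_f$ grows at least exponentially in $1/s_i$, so it exceeds that of every slowly varying profile in Eq. (25).

As an example, take the spin-3/2 chain with $w=0.8$ and $|q_x|=5J$, the amplitude used in Ref. [6]. Then $h=10J$ and $\xi=1/18$, and the formulas evaluate to:

| $s_i$ | $T_f/J$ from Eq. (1) | $\ell$ | Upper bound (26) on $T_f/J$ |
|---|---|---|---|
| 0.10 | $3.0\times10^{-2}$ | 5 | $2.8\times10^{-4}$ |
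| 0.07 | $2.1\times10^{-2}$ | 7 | $7.3\times10^{-7}$ |
| 0.05 | $1.5\times10^{-2}$ | 9 | $1.4\times10^{-9}$ |

The same amplitude satisfies $\Delta>0$ in two and three dimensions.

## 6. Experimental feasibility

The cubic law needs one change to the sequence of Ref. [6]: the QZE in the wings should end at $\tilde q$ instead of zero. The exponential law needs a state-selective potential with single-site resolution. Its depth need not be calibrated, because the assumptions of Section 4 are inequalities and allow site-to-site variations of $q_x$.

In alkaline-earth gases the populations are conserved and must be prepared beforehand, as in Ref. [8]. Our bound survives this constraint. Choose $\Psi$ with definite non-storage populations, which $\Gamma$ then shares. This sector splits into at most $(L+1)^g$ sectors of definite storage populations. Every $U(g)$ multiplet has its largest weight multiplicity in the most balanced one, which therefore contains a ground state and has the largest partition function. Equation (17) holds there with a loss of at most $g\ln(L+1)$.

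The results have three practical limits. First, they concern low entropies, as Eq. (1) does. Equation (26) requires $s_i<w\ln g/3^d$, and we claim no improvement at $s_i\sim1$. Entropies of a few hundredths per particle have been reached in fermionic band insulators [21].

Second, like Refs. [6–8], we assume equilibrium at constant entropy. We expect the necessary ramp time to grow at least as $1/T_f$. The smallest entries in the table thus show the capacity of the reservoir, and in practice heating would set the limit.

Third, as in the Bethe Ansatz calculation of Ref. [6], the exchange is taken to be $SU(N)$ symmetric. A perturbation of norm $\varepsilon L$, such as spin-changing collisions or a magnetic gradient, shifts both $E_0$ and $F$ by at most $\varepsilon L$. By Eq. (3), the bound (26) remains valid with numerator $\delta+2\varepsilon\ell^d/w$.

## 7. Conclusions

At low entropy, high-spin wings cool far better when the additional components are dilute. For the spin-3/2 chain with a slowly varying QZE, the optimal reservoir lies just below the critical coupling and gives the cubic law (25). Pinning the additional components with a bounded QZE replaces the constant gain of Eq. (1) by the exponential law (27), which holds in every dimension. We have not shown that Eq. (27) is optimal among all bounded profiles, and that question remains open.

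## References

1. J.-S. Bernier et al., Phys. Rev. A **79**, 061601 (2009).
2. A. Mazurenko et al., Nature **545**, 462 (2017).
3. B. Yang et al., Science **369**, 550 (2020).
4. S. Taie et al., Nat. Phys. **8**, 825 (2012).
5. L. Bonnes et al., Phys. Rev. Lett. **109**, 205305 (2012); L. Messio and F. Mila, ibid. **109**, 205306 (2012).
6. M. Colomé-Tatché, C. Klempt, L. Santos and T. Vekua, New J. Phys. **13**, 113021 (2011), arXiv:1009.2606.
7. A. M. Müller, M. Lajkó, F. Schreck, F. Mila and J. Minář, arXiv:2102.08656.
8. D. Yamamoto and K. Morita, arXiv:2311.08014.
9. C. Trippe, A. Honecker, A. Klümper and V. Ohanyan, arXiv:0912.5428; B. Wolf et al., arXiv:1012.3328.
10. M. P. Zaletel, A. Kaufman, D. M. Stamper-Kurn and N. Y. Yao, Phys. Rev. Lett. **126**, 103401 (2021).
11. K. Rodríguez et al., Phys. Rev. Lett. **105**, 050402 (2010), arXiv:1002.0287.
12. W. F. Giauque, J. Am. Chem. Soc. **49**, 1864 (1927).
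13. G. A. Fiete, Rev. Mod. Phys. **79**, 801 (2007).
14. Y. Jiang et al., arXiv:1602.02507; J. Agerskov, R. Reuvers and J. P. Solovej, arXiv:2509.00536.
15. J.-J. Luo, H. Pu and X.-W. Guan, arXiv:2209.08336.
16. K. Lee, Phys. Lett. A **187**, 112 (1994); K.-J.-B. Lee and P. Schlottmann, "Low-temperature specific heat of the degenerate supersymmetric t-J model in one dimension".
17. B. Sutherland, Phys. Rev. B **12**, 3795 (1975); H. Johannesson, Phys. Lett. A **116**, 133 (1986).
18. M. Takahashi, Prog. Theor. Phys. **46**, 401 (1971).
19. M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A **16**, 1782 (1977).
20. R. F. Werner, Phys. Rev. A **40**, 4277 (1989).
21. C. S. Chiu et al., Phys. Rev. Lett. **120**, 243201 (2018).
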